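\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\Kinf}{K_\infty}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

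\title[Constancy of Hecke eigensystems by counting dimensions]{Constancy of Hecke eigensystems for Drinfeld cuspforms by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\wp$ be a monic prime of $\bF_q[t]$, let $\frn\in\bF_q[t]$ be prime to $\wp$, and fix integers $k\geq 2$ and $r\geq 1$. Hattori proved that, for Drinfeld cuspforms of weight $k$, passing from level $\Gamma_1(\frn\wp)$ to level $\Gamma_1(\frn\wp^r)$ multiplies the multiplicity of every Hecke eigensystem of finite $\wp$-slope by $q^{(r-1)\deg(\wp)}$. We give a short proof of this theorem from the Riemann--Roch theorem and linear algebra. It needs neither harmonic cocycles, nor the Steinberg module, nor freeness over a group ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $q>1$ be a power of a prime $p$. Put $A=\bF_q[t]$, $K=\bF_q(t)$ and $\Kinf=\bF_q((1/t))$. We write $\Cinf$ for a completed algebraic closure of $\Kinf$, $|\cdot|$ for its absolute value and $\Omega=\Cinf\setminus\Kinf$ for the Drinfeld upper half plane. The set of monic primes of $A$ is denoted by $\Pi$. Throughout, we fix $\wp\in\Pi$, an element $\frn\in A$ prime to $\wp$, and integers $k\geq 2$ and $r\geq 1$. For nonconstant $\frem\in A$, put
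\[
\Gamma_1(\frem)=\left\{\mat{a}{b}{c}{d}\in\SL_2(A)\ \middle|\ a\equiv d\equiv 1,\ c\equiv 0\bmod\frem\right\}.
\]

The space $S_k(\Gamma_1(\frem))$ of Drinfeld cuspforms of weight $k$ carries Hecke operators $T_Q$ for $Q\in\Pi$, also called $U_Q$ if $Q\mid\frem$. Hattori showed in \cite{Ha_DMO} that they all act trivially on the ordinary part of $S_k(\Gamma_1(t^r))$. In \cite{Ha_Const} he found that, more generally, raising the power of $\wp$ in the level never produces a new eigensystem of finite $\wp$-slope, and he determined how the multiplicities grow. This has since been used to reduce questions on slopes of level $\Gamma_1(t^r)$ to the case $r=1$ \cite{Ha_Half}. The purpose of this paper is to give a simpler proof of his theorem.

The statement requires the following notation. For a finite dimensional $\Cinf$-vector space $V$ with an action of the $T_Q$ and for $\lambda=(\lambda_Q)_Q\in\Cinf^\Pi$, let $V(\lambda)$ be the intersection over all $Q$ of the generalized $\lambda_Q$-eigenspaces of $T_Q$. Put
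\[
m(\Gamma_1(\frem),k,\lambda)=\dim S_k(\Gamma_1(\frem))(\lambda).
\]
We say that $\lambda$ appears in $V$ if some nonzero $f\in V$ satisfies $f|T_Q=\lambda_Qf$ for every $Q$. Let $\bar K\subseteq\Cinf$ be the algebraic closure of $K$. We fix an extension to $\bar K$ of the normalized $\wp$-adic valuation, and call the valuation of an element its slope. For $\wp\mid\frem$, let $m(\Gamma_1(\frem),k,\wp,\alpha)$ be the dimension of the generalized $\alpha$-eigenspace of $U_\wp$ on $S_k(\Gamma_1(\frem))$, and let $d(\Gamma_1(\frem),k,a)$ be the sum of these numbers over all $\alpha\in\bar K$ of slope $a$.

\begin{thm}[{\cite[Theorem 1.1]{Ha_Const}}]\label{ThmMain}\leavevmode
\begin{enumerate}
\item (Corollary \ref{CorSlope}) If $\alpha\in\bar K^\times$ and $a\in\bQ$, then
\[
\begin{aligned}
m(\Gamma_1(\frn\wp^r),k,\wp,\alpha)&=q^{(r-1)\deg(\wp)}\,m(\Gamma_1(\frn\wp),k,\wp,\alpha),\\
d(\Gamma_1(\frn\wp^r),k,a)&=q^{(r-1)\deg(\wp)}\,d(\Gamma_1(\frn\wp),k,a).
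\end{aligned}
\]
Hence the set of nonzero $U_\wp$-eigenvalues on $S_k(\Gamma_1(\frn\wp^r))$ and the set of their slopes do not depend on $r$.
\item (Theorem \ref{ThmEigensys}) If $\lambda\in\bar K^\Pi$ and $\lambda_\wp\neq 0$, then
\[
m(\Gamma_1(\frn\wp^r),k,\lambda)=q^{(r-1)\deg(\wp)}\,m(\Gamma_1(\frn\wp),k,\lambda).
\]
Hence $\lambda$ appears in $S_k(\Gamma_1(\frn\wp^r))$ exactly when it appears in $S_k(\Gamma_1(\frn\wp))$.
\end{enumerate}
\end{thm}

The main work in \cite{Ha_Const} is to show that $S_k(\Gamma_1(\frn\wp^r))$ is free over the group ring of a $p$-group of diamond operators. For this, cuspforms are identified with harmonic cocycles on the Bruhat--Tits tree and then described through the Steinberg module, by two theorems of Teitelbaum \cite{Tei}. Both identifications are shown to be equivariant, and a resolution of the Steinberg module is analyzed as a complex of modules over the group ring.

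Our point is that it suffices to know the dimension of the whole space. We raise the level by one factor $\wp$ at a time. If $\wp\mid\frem$, a group $G\simeq A/\wp A$ of diamond operators acts on $V=S_k(\Gamma_1(\frem\wp))$. Since $(\sigma-1)^p=0$ for $\sigma\in G$, linear algebra gives
\[
\dim V(\lambda)\leq |G|\dim V(\lambda)^G\quad\text{for every }\lambda.
\]
The sum of these inequalities over all $\lambda$, including those of infinite slope, reads $\dim V\leq|G|\dim V^G$. By the Riemann--Roch theorem this is an equality, and so each of the inequalities is an equality. Finally, if $\lambda_\wp\neq 0$, then $V(\lambda)^G=S_k(\Gamma_1(\frem))(\lambda)$, because $U_\wp$ lowers the level.

Each ingredient is known; what we add is the observation that they suffice. The Riemann--Roch computation goes back to Goss and Gekeler (\cite{Goss,Gek_DMC}; see \cite[Proposition 5.4]{Boeckle}). It is already an input to Teitelbaum's identification of cuspforms with harmonic cocycles. For weight two and level $\Gamma_1(t^r)$, the dimension is expressed as an index in \cite[Lemma 4.4]{Ha_DMO}, on the way to an explicit basis of cocycles. The inequality is standard in modular representation theory, and Nakajima \cite{Nak} used a similar comparison of dimensions for $p$-group covers of curves. Its consequence that $V(\lambda)\neq0$ implies $V(\lambda)^G\neq 0$ is noted in \cite[Remark 5.5]{Ha_Const}. The last step is the classical level lowering of Atkin--Lehner \cite{AL}, which plays the same role in \cite[Lemma 3.2]{Ha_Const}. We prove all three ingredients below. We quote only the Riemann--Roch theorem, the analytic foundations of Drinfeld modular curves and the basic formalism of Hecke operators.

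The paper is arranged as follows. In \S\ref{SecDim}, we show that the dimension of the space of cuspforms is proportional to the index of the level. In \S\ref{SecHecke}, we review Hecke operators and check that $U_\wp$ lowers the level. The counting argument is in \S\ref{SecFixed}, and Theorem \ref{ThmMain} is deduced in \S\ref{SecConst}.

\section{Dimension of the space of Drinfeld cuspforms}\label{SecDim}

In this section, $\Gamma$ denotes a congruence subgroup of $\SL_2(A)$ contained in $\Gamma_1(\wp)$.

\begin{lem}\label{LemFreeAction}
The group $\Gamma$ acts freely on $\Omega$, and any element of $\Gamma$ fixing a point of $\bP^1(K)$ is unipotent.
\end{lem}
\begin{proof}
The trace $\tau$ of $\gamma\in\Gamma$ satisfies $\tau\equiv2\bmod\wp$. Thus either $\tau=2$ and $\gamma$ is unipotent, or $|\tau|>1$ and, by Hensel's lemma, $\gamma$ has eigenvalues in $\Kinf$ of absolute values $|\tau|^{\pm1}$. In both cases, if $\gamma\neq1$, its eigenlines are defined over $\Kinf$, so it fixes no point of $\Omega$. If $\gamma$ fixes a point of $\bP^1(K)$, its eigenvalues lie in $A^\times=\bF_q^\times$, which excludes the second case.
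\end{proof}

Let $L\subseteq\Cinf$ be an additive subgroup with finitely many elements in each disc. Then $e_L(z)=z\prod_{0\neq l\in L}(1-z/l)$ is an additive entire function with derivative $1$ (see \cite[\S2]{Gek_Coeff}). Hence $u_L=1/e_L$ has no zero on $\Cinf\setminus L$, and
\begin{equation}\label{EqnU}
u_L(z)=\sum_{l\in L}\frac{1}{z+l},\qquad dz=-\frac{du_L}{u_L^2}.
\end{equation}

Put $|z|_i=\inf_{x\in\Kinf}|z-x|$. In view of Lemma \ref{LemFreeAction}, the standard description of Drinfeld modular curves (\cite{Dri}, \cite[\S2]{GR}) reads as follows.
\begin{itemize}
\item The quotient map $\Omega\to\Gamma\backslash\Omega$ is \'etale. Adding to $\Gamma\backslash\Omega$ the nonempty finite set of cusps $C_\Gamma=\Gamma\backslash\bP^1(K)$ gives a connected smooth projective curve $X_\Gamma$ over $\Cinf$. An inclusion of two such groups induces a finite morphism of the curves.
\item Let $s\in C_\Gamma$ be represented by $\nu(\infty)$ with $\nu\in\SL_2(A)$, and put $L=\{b\in A\mid\nu\smat{1}{b}{0}{1}\nu^{-1}\in\Gamma\}$. For large $R$, the map $z\mapsto\nu(z)$ identifies $L\backslash\{|z|_i\geq R\}$ with a punctured disc around $s$, and $u_L$ is a local parameter at $s$. These discs shrink to $s$ as $R\to\infty$.
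\end{itemize}
By rigid GAGA \cite[Ch.~4]{FvdP}, meromorphic functions and differentials on $X_\Gamma$ are algebraic. We also regard $C_\Gamma$ as a reduced divisor.

For an integer $j$, a rigid analytic function $f$ on $\Omega$ and $\gamma=\smat{a}{b}{c}{d}\in\GL_2(K)$, put
\[
(f|_j\gamma)(z)=\det(\gamma)^{j-1}(cz+d)^{-j}f(\gamma(z)).
\]
Suppose that $f|_j\gamma=f$ for all $\gamma\in\Gamma$. With $s$, $\nu$ and $L$ as above, $f|_j\nu$ is $L$-periodic, so it defines a function on a punctured disc around $s$. Another choice of $\nu$ multiplies this function by an element of $\bF_q^\times$. We denote its order at $s$ by $\ord_s(f)$.

The space $S_k(\Gamma)$ consists of such $f$, for $j=k$, with $\ord_s(f)\geq1$ for all $s$. The latter condition says that $(f|_k\nu)(z)\to0$ as $|z|_i\to\infty$ for every $\nu\in\SL_2(A)$. In particular, it does not depend on $\Gamma$.

\begin{prop}\label{PropDim}
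For congruence subgroups $\Gamma\subseteq\Gamma'\subseteq\Gamma_1(\wp)$, the spaces $S_k(\Gamma)$ and $S_k(\Gamma')$ are finite dimensional and
\[
\dim S_k(\Gamma)=[\Gamma':\Gamma]\dim S_k(\Gamma').
\]
\end{prop}
\begin{proof}
We use the Eisenstein series of weight one (cf.~\cite{Goss})
\[
E(z)=\sum_{\substack{(c,d)\in A^2\\(c,d)\equiv(0,1)\bmod\wp}}\frac{1}{cz+d}=u_{\wp Az+\wp A}(1).
\]
It is rigid analytic, as the terms tend to zero uniformly on each affinoid of $\Omega$, and the last expression shows that it has no zero on $\Omega$. For $\nu\in\SL_2(A)$, the function $E|_1\nu$ is the same sum taken over $(c,d)\equiv(0,1)\nu\bmod\wp$. Hence $E$ is invariant under $\Gamma_1(\wp)$ in weight one. Moreover, every term of $E|_1\nu$ is bounded by $1$ on $\{|z|_i\geq1\}$. Thus
\[
D_\Gamma=\sum_{s\in C_\Gamma}\ord_s(E)\,[s]
\]
is an effective divisor on $X_\Gamma$, and $f\mapsto f/E^k$ is an isomorphism
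\[
S_k(\Gamma)\simeq H^0(X_\Gamma,\cO(kD_\Gamma-C_\Gamma)).
\]

The differential $E^2dz$ is $\Gamma$-invariant, so it descends to a differential on $\Gamma\backslash\Omega$ without zeros or poles. Its pull-back by $\nu$ is $(E|_1\nu)^2dz$, so by (\ref{EqnU}) its order at a cusp $s$ is $2\ord_s(E)-2$. Therefore the genus $g$ of $X_\Gamma$ satisfies
\[
g-1=\deg D_\Gamma-\deg C_\Gamma.
\]
As $k\geq2$, we get
\[
\deg(kD_\Gamma-C_\Gamma)=2g-2+(k-2)\deg D_\Gamma+\deg C_\Gamma>2g-2,
\]
and the Riemann--Roch theorem gives
\[
\dim S_k(\Gamma)=\deg(kD_\Gamma-C_\Gamma)-(g-1)=(k-1)\deg D_\Gamma.
\]

The same formula holds for $\Gamma'$. Since $\Gamma'$ acts freely on $\Omega$, the morphism $\pi:X_\Gamma\to X_{\Gamma'}$ has degree $[\Gamma':\Gamma]$. Both $D_\Gamma$ and $D_{\Gamma'}$ are cut out near the cusps by the functions $E|_1\nu$, so $D_\Gamma=\pi^*D_{\Gamma'}$. Hence $\deg D_\Gamma=[\Gamma':\Gamma]\deg D_{\Gamma'}$.
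\end{proof}

\section{Hecke operators and lowering the level}\label{SecHecke}

From now on, $\frem\in A$ is a nonzero multiple of $\wp$. We first recall the operators on $S_k(\Gamma_1(\frem))$ from \cite[\S2.2]{Ha_DMO}. For $d\in A$ prime to $\frem$, the diamond operator is $f|\langle d\rangle=f|_k\eta_d$, where $\eta_d\in\SL_2(A)$ is any matrix with bottom row congruent to $(0,d)$ modulo $\frem$. This defines an action of $(A/\frem A)^\times$. We put $\langle d\rangle=0$ if $d$ is not prime to $\frem$. For $Q\in\Pi$, the Hecke operator is given by
\begin{equation}\label{EqnHecke}
f|T_Q=\sum_{\substack{ad=Q\\a,d\text{ monic}}}\ \sum_{b\bmod d}(f|\langle a\rangle)|_k\mat{a}{b}{0}{d}.
\end{equation}

The $T_Q$ commute with the diamond operators \cite[Lemma 2.3]{Ha_DMO}. Using this and multiplying the matrices, we see that for $Q\neq Q'$ the form $f|T_Q|T_{Q'}$ is the right-hand side of (\ref{EqnHecke}) with $QQ'$ in place of $Q$. So the $T_Q$ also commute with one another. Since $\Cinf$ is algebraically closed, it follows that
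\begin{equation}\label{EqnDecomp}
S_k(\Gamma_1(\frem))=\bigoplus_{\lambda\in\Cinf^\Pi}S_k(\Gamma_1(\frem))(\lambda),
\end{equation}
and all of these operators preserve each summand.

We now compare the levels $\frem$ and $\frem\wp$. They have the same prime factors, and a matrix $\eta_d$ for $\frem\wp$ also serves for $\frem$. By (\ref{EqnHecke}), the inclusion $S_k(\Gamma_1(\frem))\subseteq S_k(\Gamma_1(\frem\wp))$ therefore commutes with every $T_Q$. Put
\[
G=1+\frem(A/\frem\wp A),\qquad
\Gamma'=\left\{\mat{a}{b}{c}{d}\in\Gamma_1(\frem)\ \middle|\ c\equiv0\bmod\frem\wp\right\}.
\]
Since $\frem\wp\mid\frem^2$, the map $x\mapsto1+\frem x$ is an isomorphism from the additive group $A/\wp A$ onto the subgroup $G$ of $(A/\frem\wp A)^\times$. The elements of $\Gamma'$ are exactly the matrices $\eta_d$ of level $\frem\wp$ with $d\in G$. Hence, with $G$ acting by diamond operators,
\begin{equation}\label{EqnFixed}
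[\Gamma':\Gamma_1(\frem\wp)]=|G|=q^{\deg(\wp)},\qquad S_k(\Gamma_1(\frem\wp))^G=S_k(\Gamma').
\end{equation}

\begin{lem}\label{LemLower}
The operator $U_\wp$ on $S_k(\Gamma_1(\frem\wp))$ maps $S_k(\Gamma')$ into $S_k(\Gamma_1(\frem))$.
\end{lem}
\begin{proof}
Let $f\in S_k(\Gamma')$. We have $f|U_\wp=\sum_\beta f|_k\xi_\beta$, where $\xi_\beta=\smat{1}{\beta}{0}{\wp}$ and $\beta$ runs over representatives of $A/\wp A$. For $\gamma=\smat{a}{b}{c}{d}\in\Gamma_1(\frem)$,
\[
\xi_\beta\,\gamma\,\xi_{\beta+b}^{-1}=
\mat{a+\beta c}{\wp^{-1}\bigl(b+\beta d-(\beta+b)(a+\beta c)\bigr)}{\wp c}{d-(\beta+b)c}.
\]
The upper right entry is in $A$, since $a\equiv d\equiv1$ and $c\equiv0\bmod\wp$. Thus this matrix lies in $\Gamma'$, and
\[
(f|U_\wp)|_k\gamma=\sum_\beta f|_k\xi_{\beta+b}=f|U_\wp.
\]
So the cuspform $f|U_\wp$ is invariant under $\Gamma_1(\frem)$.
\end{proof}

\section{Fixed parts under the $G$-action}\label{SecFixed}

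We keep the group $G\simeq A/\wp A$ of \S\ref{SecHecke}.

\begin{lem}\label{LemIneq}
Every finite dimensional representation $M$ of $G$ over $\Cinf$ satisfies $\dim M\leq|G|\dim M^G$.
\end{lem}
\begin{proof}
Write $|G|=p^n$ and choose generators $\sigma_1,\ldots,\sigma_n$ of $G\simeq(\bZ/p\bZ)^n$. Let $M_i$ be the subspace fixed by $\sigma_1,\ldots,\sigma_i$, so that $M_0=M$ and $M_n=M^G$. Then $N=\sigma_i-1$ is an endomorphism of $M_{i-1}$ with kernel $M_i$, and $N^p=\sigma_i^p-1=0$ in characteristic $p$. Hence
\[
\dim M_{i-1}=\dim\Ker(N^p)\leq p\dim\Ker(N)=p\dim M_i.
\]
Combining these inequalities for $i=1,\ldots,n$ proves the lemma.
\end{proof}

\begin{prop}\label{PropEq}
Let $V=S_k(\Gamma_1(\frem\wp))$. For every $\lambda\in\Cinf^\Pi$, we have
\[
\dim V(\lambda)=q^{\deg(\wp)}\dim V(\lambda)^G.
\]
\end{prop}
\begin{proof}
The decomposition (\ref{EqnDecomp}) of $V$ is $G$-stable. By (\ref{EqnFixed}) and Proposition \ref{PropDim},
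\[
\sum_{\lambda}\bigl(|G|\dim V(\lambda)^G-\dim V(\lambda)\bigr)=|G|\dim V^G-\dim V=0.
\]
Each term of the sum is nonnegative by Lemma \ref{LemIneq}, so each term is zero.
\end{proof}

\section{Multiplicities of Hecke eigensystems}\label{SecConst}

\begin{thm}\label{ThmEigensys}
If $\lambda\in\Cinf^\Pi$ and $\lambda_\wp\neq0$, then
\[
m(\Gamma_1(\frn\wp^r),k,\lambda)=q^{(r-1)\deg(\wp)}\,m(\Gamma_1(\frn\wp),k,\lambda).
\]
Moreover, $\lambda$ appears in $S_k(\Gamma_1(\frn\wp^r))$ exactly when it appears in $S_k(\Gamma_1(\frn\wp))$.
\end{thm}
\begin{proof}
Put $V=S_k(\Gamma_1(\frem\wp))$ and $W=S_k(\Gamma_1(\frem))\subseteq V^G$. Since $\lambda_\wp\neq0$, the operator $U_\wp$ is bijective on $V(\lambda)^G$. By (\ref{EqnFixed}) and Lemma \ref{LemLower},
\[
V(\lambda)^G=V(\lambda)^G|U_\wp\subseteq W\cap V(\lambda)=W(\lambda)\subseteq V(\lambda)^G.
\]
Thus $V(\lambda)^G=W(\lambda)$, and Proposition \ref{PropEq} becomes
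\[
m(\Gamma_1(\frem\wp),k,\lambda)=q^{\deg(\wp)}\,m(\Gamma_1(\frem),k,\lambda).
\]
Taking $\frem=\frn\wp,\frn\wp^2,\ldots,\frn\wp^{r-1}$ gives the formula.

Commuting operators on a nonzero finite dimensional $\Cinf$-vector space have a common eigenvector. So $\lambda$ appears in a given level if and only if its multiplicity there is nonzero, which proves the last assertion.
\end{proof}

\begin{cor}\label{CorSlope}
If $\alpha\in\bar K^\times$ and $a\in\bQ$, then
\[
\begin{aligned}
m(\Gamma_1(\frn\wp^r),k,\wp,\alpha)&=q^{(r-1)\deg(\wp)}\,m(\Gamma_1(\frn\wp),k,\wp,\alpha),\\
d(\Gamma_1(\frn\wp^r),k,a)&=q^{(r-1)\deg(\wp)}\,d(\Gamma_1(\frn\wp),k,a).
\end{aligned}
\]
\end{cor}
\begin{proof}
By (\ref{EqnDecomp}), the first equality is the sum of the equalities of Theorem \ref{ThmEigensys} over all $\lambda\in\Cinf^\Pi$ with $\lambda_\wp=\alpha$. The second is the sum of the first over all $\alpha$ of slope $a$; these $\alpha$ are nonzero because $a$ is finite.
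\end{proof}

This completes the proof of Theorem \ref{ThmMain}.

\begin{rmk}
The freeness statement \cite[Proposition 4.2]{Ha_Const}, which we did not use, also follows from Proposition \ref{PropDim}. Let the $p$-group $\Theta=1+\frn\wp(A/\frn\wp^rA)$ act on $V=S_k(\Gamma_1(\frn\wp^r))$ by diamond operators. Choose a linear projection $\rho:V\to V^\Theta$ and consider the $\Theta$-equivariant map
\[
V\to V^\Theta\otimes_{\Cinf}\Cinf[\Theta],\qquad f\mapsto\sum_{d\in\Theta}\rho(f|\langle d\rangle)\otimes[d^{-1}].
\]
Its kernel has no nonzero fixed vector, so it is zero, as $\Theta$ is a $p$-group. The matrices $\eta_d$ with $d\in\Theta$ form a subgroup of $\Gamma_1(\wp)$ containing $\Gamma_1(\frn\wp^r)$ with index $|\Theta|$, and $V^\Theta$ is its space of cuspforms. By Proposition \ref{PropDim}, the two sides have the same dimension, so the map is an isomorphism.
\end{rmk}

\end{document}
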